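\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Zq}{\Z[q^{\pm1}]}
\newcommand{\ot}{\otimes}
\newcommand{\mt}{\emptyset}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Sch}{\mathbf S}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\mm}{\mathsf m}
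\newcommand{\sP}{\mathsf s}
\newcommand{\tg}{\mathsf t}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\MC}{\mathcal M}
\newcommand{\DC}{\mathcal D}
\newcommand{\OC}{\mathcal O}
\newcommand{\PC}{\mathcal P}
\newcommand{\WC}{\mathcal W}
\newcommand{\mSBS}{m\mathcal S\mathbb{BS}\mathrm{Bim}}
\newcommand{\mSS}{m\mathcal S\mathbb S\mathrm{Bim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
We describe the morphisms of every degree between maximally singular Bott-Samelson bimodules for Elias's $q$-deformed affine Cartan matrix. They are the morphisms between free Harish-Chandra bimodules over a reflection equation algebra. This holds for all $n$ and over every commutative $\Zq$-algebra, and its degree zero part is the quantum Satake equivalence for $U_q(\fsl_n)$.

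We then classify the graded formal deformations of the category of spherical Soergel bimodules over $\C$. In type $A$ they all come from the $q$-deformed Cartan matrix. In every other type they are trivial, so no quantum Satake equivalence of this kind exists.
\end{abstract}

\title{Quantum Satake in all degrees, and only in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Beyond degree zero}

The \emph{quantum algebraic Satake equivalence} of Elias \cite{E} compares two $2$-categories. One is made of tensor products of fundamental representations of $U_q(\fsl_n)$. The other is made of maximally singular Bott-Samelson bimodules for an \emph{exotic realization} of the affine Weyl group, whose Cartan matrix depends on $q$. Only the second is graded, and the comparison is a \emph{degree zero equivalence}: intertwiners match the bimodule maps of degree zero, and there are no maps of negative degree.

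Elias proved this for $n=2,3$ \cite[Theorems 2.15 and 3.21]{E}. Elias and Thomas \cite{ET} recently proved it for $n\ge4$ over a field of characteristic zero, when $q$ is not a root of unity and has an $n$-th root. They leave the integral statement open. The maps of positive degree lie outside the scope of both results.

In this paper we identify the entire graded category. The role of the scalars is taken over by a graded algebra $A$ on which $U=U_q(\gl_n)$ acts. It is generated in degree $2$ by a central element $\hbar$ and the entries of an $n\times n$ matrix satisfying the modified reflection equation. For tensor products $X,Y$ of fundamental representations, with bimodules $B_X,B_Y$, we prove that
\begin{equation}\label{eq:main}
\Hom^\bullet(B_X,B_Y)\cong\Hom_U(X,A\ot Y),
\end{equation}
compatibly with the grading, composition and tensor product. This is Theorem \ref{thm:main}. It holds \emph{for every $n$, over $\Zq$, and after base change to any commutative ring}. We also show that webs and one kind of dot generate all morphisms. Since $A$ consists of the scalars in degree zero, the integral degree zero equivalence follows for all $n$ (Corollary \ref{cor:zero}).

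\begin{remark}
Over $\Zq$, or any domain in which no quantum integer $[m]$, $m\ge1$, vanishes, the left side of \eqref{eq:main} consists of all bimodule maps. Over other rings the realization can be unfaithful, and it is already observed in \cite{E} that one must then exclude some bimodule maps. We keep those which respect the weight decomposition after localization, following the idea of Abe \cite{Abe}.
\end{remark}

\begin{remark}
There are two earlier results with the shape of \eqref{eq:main}. For $q=1$ in characteristic zero, it is the description by Bezrukavnikov and Finkelberg \cite{BF} of the loop-equivariant derived Satake category. For generic $q$, Cautis and Kamnitzer \cite{CK} relate equivariant modules over $\OC_q(SL_n)$ to an ungraded category defined by $K$-theory. Our proof of \eqref{eq:main} relies on neither, though our use of the Kostant slice is modelled on \cite{BF}.
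\end{remark}

\subsection{The only deformation}

One would most like to have a quantum Satake equivalence in every type. Elias notes that Cartan matrices cannot be deformed when the Coxeter graph is a tree, but raises the hope of some other deformation in affine type $C$ \cite[\S1.2, \S5.3]{E}. A category can have deformations which do not come from its defining data, so the rigidity of Cartan matrices does not decide the matter.

We decide it for graded formal deformations over $\C$. Theorem \ref{thm:def} says that \emph{outside type $A$, every such deformation of the monoidal category of spherical Soergel bimodules is trivial}. In particular its degree zero part cannot become the representation category of a quantum group. \emph{In type $A$, every such deformation is pulled back from the exotic family.} Thus the exotic Cartan matrix is forced by the undeformed category. Ungraded constructions such as that of \cite{CK} are not affected by this theorem.

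\begin{remark}
The dichotomy comes from the space $\Hom_\g(\Lambda^2\g,\Sym^2\g)$. Donin \cite{Donin} found the same dichotomy for invariant two-parameter quantizations of $\Sym\g$, and $A$ is an integral $\gl_n$ version of the quantization he constructed for $\fsl_n$. Our argument begins with his idea. The additional work is to control the monoidal structure of the category.
\end{remark}

\subsection{Organization of the paper}

The two sides of \eqref{eq:main} are set up in \S\ref{sec:webs} and \S\ref{sec:bim}. In \S\ref{sec:equiv} we embed both in one category of matrices and show that the images agree. Deformations are treated in \S\ref{sec:def}. The appendix proves a freeness statement, needed only to change the base ring. We work with bimodules throughout, and give no presentation of singular Soergel bimodules by generators and relations.

\section{Webs and Harish-Chandra bimodules}\label{sec:webs}

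Fix $n\ge2$ and let $\K=\mathbb Q(q)$. The base ring is $\Zq$ unless stated otherwise, and all other coefficient rings are commutative $\Zq$-algebras. Let $\hbar$ be a variable of degree $2$, and put
\[\sigma(u)=q^2u+\hbar.\]
We pass from fields to $\Zq$ by the following lemma.

\begin{lemma}\label{lem:lattice}
(a) Let $N'\subset N$ be submodules of a free $\Zq$-module $P$ of finite rank, with $N$ of rank at most $r$. If the image of $N'$ in $\Bbbk\ot P$ has dimension at least $r$ for every quotient field $\Bbbk=\Zq/\mathfrak m$, then $N'=N$.

(b) If a finite system of homogeneous linear equations over $\Zq$ has solution spaces of the same dimension over all fields, then its module of solutions commutes with every base change.
\end{lemma}

\begin{proof}
(a) After localizing at $\mathfrak m$, some $r$ elements of $N'$ belong to a basis of $P$. Their span is saturated of rank $r$, so it contains $N$. (b) The cokernel of the system has constant rank over a reduced ring, so it is projective.
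\end{proof}

\subsection{Webs}

Let $U$ be Lusztig's integral form of $U_q(\gl_n)$. Modules are graded by $\Z^n$, and maps preserve weights. Let $V$ be the vector representation, with basis $v_1,\dots,v_n$. We use the coproduct and braiding $c$ for which $T=c_{V,V}$ sends $v_i\ot v_j$ to
\[v_j\ot v_i\ \ (i<j),\qquad q\,v_i\ot v_i\ \ (i=j),\qquad v_j\ot v_i+(q-q^{-1})v_i\ot v_j\ \ (i>j).\]
Put $E=q-T$ and $\Alt_k=\sum_{w\in\Sg_k}(-1)^{\ell(w)}q^{\binom k2-\ell(w)}T_w$. The image $\Lambda^k$ of $\Alt_k$ is a $\Zq$-summand of $V^{\ot k}$, with basis $v_I=\Alt_k(v_{i_1}\ot\dots\ot v_{i_k})$ for $I=\{i_1<\dots<i_k\}$. Let $\Lambda^{\bar n}$ be the dual of $\Lambda^n$.

\begin{notation}
A \emph{word} is a sequence of letters from $\{1,\dots,n,\bar n\}$. It also denotes the corresponding tensor product of modules $\Lambda^k$. It is \emph{positive} if $\bar n$ does not occur. A \emph{step} for the letter $k$ is a $k$-element subset of $\{1,\dots,n\}$, identified with its indicator vector. The only step for $\bar n$ is $(-1,\dots,-1)$. A \emph{path} $\bI=(I_1,\dots,I_r)$ is a choice of step for each letter, and $\wt\bI=\sum I_a$. Thus a word has a basis $v_\bI$ indexed by paths. We write $\langle\mu,\nu\rangle=\sum_{i>j}\mu_i\nu_j$.
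\end{notation}

For $k+l\le n$, the \emph{merge} and \emph{split} between $\Lambda^k\ot\Lambda^l$ and $\Lambda^{k+l}$ are
\begin{equation}\label{eq:webs}
\mm_{k,l}(v_I\ot v_J)=(-q)^{-\langle I,J\rangle}v_{I\sqcup J},\qquad
\sP_{k,l}(v_H)=\sum_{H=I\sqcup J}q^{kl}(-q)^{-\langle I,J\rangle}v_I\ot v_J,
\end{equation}
where the merge is zero if $I\cap J\neq\mt$. Iterating them in any order gives a surjection $\mm_k\colon V^{\ot k}\to\Lambda^k$ and the inclusion $\sP_k$, with $\sP_k\mm_k=\Alt_k$. The \emph{tags} are the isomorphisms $\tg\colon n\bar n\to\mt$ and $\tg'\colon\bar nn\to\mt$ sending the basis vector to $1$, and their inverses. A \emph{web} is a morphism in the linear monoidal category generated by merges, splits and tags.

Partitions have at most $n$ parts. Let $\Delta(\la)$ be the Weyl module, $L(\la)$ the simple module over $\K$, and $\la^*=-w_0\la$. For a word $Y$ put
\[r_\la(Y)=\dim_\K\Hom_U(L(\la)\ot L(\la^*),Y),\qquad r_{\le d}(Y)=\sum_{|\la|\le d}r_\la(Y).\]
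We use three known facts.

\begin{enumerate}
\item[(W1)] Over any field and over $\Zq$, every $U$-linear map between words is a web. For positive words over a field this is \cite[Theorem 4]{Bru}; see also \cite{CKM,ELL}. Lemma \ref{lem:lattice}(a) then gives it over $\Zq$. For general words, move each $\bar n$ to the right end using tags and the isomorphisms $nk\cong kn$.
\item[(W2)] Over a field, words are tilting modules, and tensor products of modules with Weyl filtrations have Weyl filtrations. For a word $Y$, the functor $\Hom_U(-,Y)$ is exact on such modules, and its dimension is determined by characters. The module $\Delta(\la)\ot\Delta(\la^*)$ is generated by its vector of weight $(\la,-\la)$. See \cite{Donkin} and \cite[\S23.3, Chapter 27]{Lus}.
\item[(W3)] The $q$-Schur algebra $\Sch_d$, the commutant of $T_1,\dots,T_{d-1}$ in $\End(V^{\ot d})$, is free and commutes with base change. It is a $U$-submodule of $V^{\ot d}\ot(V^{\ot d})^*$. Over a field it has a filtration with one quotient $\Delta(\la)\ot\Delta(\la^*)$ for each partition $\la$ of $d$ \cite{Donkin}.
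\end{enumerate}

The dual of a word $X$ is isomorphic to a word $X^\vee$, because $(\Lambda^k)^*\cong\Lambda^{n-k}\ot\Lambda^{\bar n}$. Let $X_\la$ be the word listing the column lengths of $\la$. Its weights are lexicographically at most $\la$, and $\la$ occurs once. Let $w_\la$ be the basis vector of weight $(\la,-\la)$ in $X_\la X_\la^\vee$.

\begin{claim}\label{claim:values}
For every field $\Bbbk$ there are $r_\la(Y)$ webs $g\colon X_\la X_\la^\vee\to Y$, defined over $\Zq$, whose values $g(w_\la)$ are linearly independent in $\Bbbk\ot Y$.
\end{claim}

\begin{proof}
Over $\Bbbk$, the vector $w_\la$ generates a submodule $\Delta(\la)\ot\Delta(\la^*)$, and the quotient has a Weyl filtration. By (W2), the maps from this submodule to $Y$ form a space of dimension $r_\la(Y)$, and they all extend. Now apply (W1).
\end{proof}

\subsection{Dots}

Below, $M$ ranges over the finite dimensional modules for $U_\K=\K\ot U$, with $\hbar$ adjoined to the scalars. The operator
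\[y=\hbar\,\frac{c_{V,M}c_{M,V}-1}{q^2-1}\]
on $M\ot V$ is the action of an $n\times n$ matrix with entries in $\hbar U_\K$. By the usual formula for the double braiding, $y$ acts on the summand $L(\la+\ep_i)$ of $L(\la)\ot V$ by
\begin{equation}\label{eq:content}
x_i(\la)=\hbar\,\frac{q^{2(\la_i-i+1)}-1}{q^2-1}.\qquad\text{Note that } x_i(\la+\ep_i)=\sigma(x_i(\la)).
\end{equation}

On $M\ot V^{\ot d}$, let $y_a$ be the operator $y$ for the module $M\ot V^{\ot(a-1)}$ and the $a$-th copy of $V$. The $y_a$ commute, and
\begin{equation}\label{eq:slide}
y_{a+1}=T_ay_aT_a+q^{-1}\hbar T_a .
\end{equation}
This is the standard action of the affine Hecke algebra \cite{OR}, in shifted coordinates. For a polynomial $f$ in the $y$'s, the Bernstein relation reads
\begin{equation}\label{eq:bern}
E_af-s_a(f)E_a=q^{-1}(\sigma(y_a)-y_{a+1})\,\partial_a(f),\qquad \partial_a(f)=\frac{f-s_a(f)}{y_a-y_{a+1}}.
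\end{equation}

\begin{defn}
Let $A\subset U_\K[\hbar]$ be the graded $\Zq$-algebra generated by $\hbar$ and the entries of $y$. The category $\HC$ of \emph{free Harish-Chandra bimodules} has words as objects. A morphism $f\colon X\to Y$ is a linear map $X\to A\ot Y$ for which all the induced maps $f_M\colon M\ot X\to M\ot Y$ are $U$-linear. Morphisms are composed by composing the $f_M$, and $(f\ot g)_M=g_{M\ot Y}\circ(f_M\ot1)$.
\end{defn}

For this tensor product to be defined, the entries of $y$ must act on $M\ot Y$ through $A\ot\End(Y)$. For $Y=V$ this is \eqref{eq:slide}. It follows for $V^{\ot k}$, and so for its $\Zq$-summand $\Lambda^k$. For $Y=\Lambda^{\bar n}$, the matrix $y$ is replaced by $\sigma^{-1}(y)$. The general case follows by iteration.

The relation $y_1y_2=y_2y_1$ is the modified reflection equation. At $q=1$ it becomes the defining relation of the graded enveloping algebra of $\gl_n$.

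The product $\xi_d=y_1\cdots y_d$ commutes with each $T_a$, so it lies in $A\ot\Sch_d$. It restricts to an endomorphism $\xi_X$ of any positive word $X\subset V^{\ot d}$, and $\xi_{XY}=\xi_X\ot\xi_Y$. When $X$ is a single letter we call $\xi_X$ a \emph{dot}.

\subsection{The size of $A$}

\begin{lemma}\label{lem:pbw}
Taking matrix entries of the $\xi_d$ gives an isomorphism $\bigoplus_d\Sch_d^*[\hbar]\to A$.
\end{lemma}

\begin{proof}
Suppose the map is onto in degree $2d$. Modulo $\hbar A_{2d}$, equation \eqref{eq:slide} gives
\[\xi_{d+1}\,c_{V^{\ot d},V}^{-1}\equiv(\xi_d\ot1)\,c_{V,V^{\ot d}}\,y_1 .\]
We have $c_{V,V^{\ot d}}(v_k\ot w)=\sum_{j\le k}\rho_{jk}(w)\ot v_j$, for integral matrices $\rho_{jk}$ with $\rho_{kk}$ invertible. So the image contains the entries of $\sum_{k\ge j}(\xi_d\,y_{kl})\rho_{jk}$ for all $j,l$, where $y_{kl}\in A$ are the entries of $y$. By descending induction on $j$ it contains the entries of each $\xi_d\,y_{jl}$. Hence the map is onto in degree $2d+2$.

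For injectivity we use the factorizability of $U_\K$ \cite{JL,BaS}: sending a matrix coefficient of a module $N$ to the corresponding entry of $c_{N,M}c_{M,N}$ is an injection from the quantum coordinate ring into $U_\K$. The space $\K\ot A_{2d}$ contains $\hbar^d$ times these entries for $N=V^{\ot e}$, $e\le d$. Its dimension is therefore at least $\sum_{e\le d}\operatorname{rank}\Sch_e$.
\end{proof}

Let $U$ act on $U_\K$ by $u\cdot a=u_{(2)}aS^{-1}(u_{(1)})$. Then the maps $f_M$ are all $U$-linear exactly when $f$ is. The element $\xi_d\in A\ot\Sch_d$ is invariant, since it is the composite of $\xi_d\ot1$ with a coevaluation. So the map in Lemma \ref{lem:pbw} is $U$-linear, for the appropriate dual of $\Sch_d$. In particular $U$ preserves $A$, and
\begin{equation}\label{eq:hchom}
\HC(X,Y)=\Hom_U(X,A\ot Y),\qquad \HC^{2d}(\mt,Y)=\bigoplus_{e\le d}\hbar^{d-e}\Hom_U(\Sch_e,Y).
\end{equation}
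By (W2) and (W3), the last expression has dimension $r_{\le d}(Y)$ over every field. Lemma \ref{lem:lattice}(b) and duality now show that, for any ring $\Bbbk$, the morphisms in $\HC_\Bbbk=\Bbbk\ot\HC$ are exactly the $U$-linear maps $X\to A\ot Y$ over $\Bbbk$.

\section{Singular Soergel bimodules}\label{sec:bim}

\subsection{The exotic realization}

Let $R=\Zq[x_1,\dots,x_n,\hbar]$ with $\deg x_i=2$, and define $x_i$ for all $i\in\Z$ by $x_{i+n}=\sigma(x_i)$. The affine Weyl group acts by permuting the indices periodically and fixing $\hbar$. Take as simple roots $\alpha_i=x_i-x_{i+1}$ for $0<i<n$, and $\alpha_0=q^{-1}(x_n-x_{n+1})$. For $n\ge3$,
\begin{align*}
s_0\alpha_1&=\alpha_1+q^{-1}\alpha_0,& s_1\alpha_0&=\alpha_0+q\alpha_1,\\
s_0\alpha_{n-1}&=\alpha_{n-1}+q\alpha_0,& s_{n-1}\alpha_0&=\alpha_0+q^{-1}\alpha_{n-1}.
\end{align*}
For $n=2$ both off-diagonal Cartan entries are $-[2]$. This is the exotic Cartan matrix of \cite{E}, with the finite vertices listed backwards. We call this the \emph{$\gl_n$ realization}. The span of the simple roots gives the \emph{root realization}, which is the one used in \cite[\S2, \S3]{E}. We return to it in \S\ref{subsec:zero}.

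\subsection{Bott-Samelson bimodules}

Let $Z=R^{\Sg_n}$. For $\mu\in\Z^n$, let $\tau_\mu$ be the automorphism $x_i\mapsto\sigma^{\mu_i}(x_i)$, $1\le i\le n$, of $R$. Let $B_k=R^{\Sg_k\times\Sg_{n-k}}$, with $1$ in degree $-k(n-k)$. It is a $Z$-bimodule, where $Z$ acts on the left by inclusion and on the right through $\tau_{\{1,\dots,k\}}$. Let $B_{\bar n}$ be $Z$, with the right action through $\tau_{(-1,\dots,-1)}$. For a word $X$, let $B_X$ be the corresponding tensor product over $Z$. It is a commutative ring, and is free as a left $Z$-module.

Let $R^\circ$ be obtained from $R$ by inverting $x_i-x_j$ for all integers $i\not\equiv j\bmod n$. The \emph{value} $b(I)$ of $b\in B_k$ at a step $I$ is its image under a permutation carrying $\{1,\dots,k\}$ to $I$; for $\bar n$ it is $b$ itself. The value of $b_1\ot\dots\ot b_r$ at a path $\bI$ is $\prod_a\tau_{I_1+\dots+I_{a-1}}(b_a(I_a))$. Taking values gives a decomposition
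\[R^\circ\ot_ZB_X=\bigoplus_\bI R^\circ e_\bI\]
by orthogonal idempotents. For one letter this holds because the Vandermonde determinant is invertible, and in general it follows by induction. An element $z\in Z$ acts on the right of $e_\bI$ by $\tau_{\wt\bI}(z)$. All this remains true over any ring $\Bbbk$, where the inverted elements are still not zero divisors.

\begin{defn}
The category $\BS_\Bbbk$ has words as objects. A morphism $X\to Y$ is a left $\Bbbk\ot Z$-linear map $f\colon\Bbbk\ot B_X\to\Bbbk\ot B_Y$ which \emph{preserves weights}: its matrix in the bases $e_\bI$ has $f_{\bJ,\bI}=0$ unless $\wt\bI=\wt\bJ$. We omit $\Bbbk$ when it is $\Zq$.
\end{defn}

Such maps are bimodule maps. The converse holds if $\Bbbk$ is a domain with $[m]\ne0$ for all $m\ge1$. Indeed $\sigma$ then has infinite order, so the restrictions of the $\tau_\mu$ to $Z$ are distinct. The tensor product over $Z$ has matrix
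\begin{equation}\label{eq:tensor}
(f\ot g)_{\bJ\bJ',\bI\bI'}=f_{\bJ,\bI}\cdot\tau_{\wt\bI}(g_{\bJ',\bI'}).
\end{equation}

For a positive word $X=k_1\cdots k_r$, the ring $B_X$ is a quotient of $Z[y_1,\dots,y_d]^{\Sg_{k_1}\times\dots\times\Sg_{k_r}}$, where $d=\sum k_a$. The $a$-th block of variables stands for $x_1,\dots,x_{k_a}$ in the $a$-th tensor factor. At a path $\bI$ this block takes the values $\sigma^{\mu_i}(x_i)$ for $i\in I_a$, where $\mu=I_1+\dots+I_{a-1}$.

Define the dot on $B_k$ to be multiplication by $y_1\cdots y_k$, and the tags by $1\ot1\mapsto1$. Define merges and splits by
\[\mm_{k,l}(f)=\sum_{w\in\Sg_{k+l}/\Sg_k\times\Sg_l}w\Big(\frac f{\prod_{a\le k<b}(y_a-y_b)}\Big),\qquad
\sP_{k,l}(f)=f\prod_{a\le k<b}q^{-1}(\sigma(y_a)-y_b).\]
Up to conventions, these are the operators of the polynomial representation of the affine $q$-Schur algebra \cite{MS}. They descend to the bimodules, because their values at paths depend only on the values of $f$:
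\begin{equation}\label{eq:bimwebs}
\mm_{k,l}\,e_{(I,J)}=\frac{e_{I\sqcup J}}{\prod_{i\in I,j\in J}(x_i-x_j)},\qquad
\sP_{k,l}\,e_H=\sum_{H=I\sqcup J}\ \prod_{i\in I,j\in J}q^{-1}(\sigma(x_i)-x_j)\,e_{(I,J)}.
\end{equation}
If $I\cap J\neq\mt$, the merge kills $e_{(I,J)}$, and the split has no such term because some factor $\sigma(y_a)-y_b$ vanishes there. These maps preserve weights. They have degree zero, since the grading shifts of $B_k\ot B_l$ and $B_{k+l}$ differ by $2kl$.

The iterated merge is $\mm_k=\partial_{w_0}$, and $\sP_k$ is multiplication by $\prod_{a<b}q^{-1}(\sigma(y_a)-y_b)$. Put $E=\sP_2\mm_2=q^{-1}(\sigma(y_1)-y_2)\partial_1$. Then $T=q-E$ is the Demazure--Lusztig operator, and again $\sP_k\mm_k=\Alt_k$. To see this classical identity, note that $\Alt_k$ is a left multiple of every $\partial_a$. So it is a rational function times $\partial_{w_0}$, and one compares coefficients of $w_0$.

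\subsection{An upper bound}

\begin{lemma}\label{lem:bound}
The module $\BS^{2d}(\mt,Y)$ has rank at most $r_{\le d}(Y)$. There are no morphisms $\mt\to Y$ of odd or negative degree.
\end{lemma}

\begin{proof}
A morphism is determined by an element $b\in B_Y$ satisfying $zb=bz$ for all $z\in Z$. In each degree this is a finite linear system, so it suffices to bound its solution space $N$ over $\C$ at $q=1$. There $\sigma(u)=u+\hbar$, and $N/\hbar N$ embeds in $B_Y/\hbar B_Y$.

Let $\bar Z=\C[x_1,\dots,x_n]^{\Sg_n}$. Then $B_1/\hbar=\bar Z[y]/\prod(y-x_i)$. The basis $1,y,\dots,y^{n-1}$ identifies it with $\bar Z\ot\C^n$, with $y$ acting by the companion matrix $\kappa$. Modulo $\hbar$ the map $\mm_k$ is alternating, and it is onto because $\mm_k\sP_k=k!$. By comparing ranks, it identifies $B_k/\hbar$ with $\bar Z\ot\Lambda^k\C^n$. Hence $B_Y/\hbar=\bar Z\ot Y$, where $Y$ now means the representation of $GL_n(\C)$.

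Take $z=\sum x_i^{j+1}/(j+1)$. On $B_k$, the operator $b\mapsto(bz-zb)/\hbar$ reduces modulo $\hbar$ to multiplication by $y_1^j+\dots+y_k^j$. On $B_{\bar n}$ it reduces to $-\sum x_i^j$. In both cases this is the action of $\kappa^j$ as an element of the Lie algebra $\gl_n$. By the Leibniz rule the same holds on $B_Y$. So every element of $N/\hbar N$ is a $Y$-valued function on companion matrices whose value at $\kappa$ is killed by all $\kappa^j$. This value is then fixed by the centralizer $\C[\kappa]^\times$, which is connected.

Following Kostant \cite{Kos}, such a function extends to an equivariant polynomial map $\mathrm{Mat}_n\to Y$. It extends to the regular matrices because conjugation of companion matrices is a smooth surjection onto them, and their complement has codimension at least $2$.

An equivariant map of polynomial degree $e$ restricts to an element of degree $2e$. Indeed, rescaling the $x_i$ by $u^2$ replaces $\kappa$ by $u^2\gamma^{-1}\kappa\gamma$, where $\gamma=\operatorname{diag}(u^{1-n},u^{3-n},\dots,u^{n-1})$ records the degrees of our basis. By the Cauchy formula, the equivariant maps of degree $e$ form a space of dimension $\sum_{|\la|=e}r_\la(Y)$. Summing over powers of $\hbar$ proves the lemma.
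\end{proof}

\section{The equivalence}\label{sec:equiv}

\begin{thm}\label{thm:main}
For every $n\ge2$ and every commutative $\Zq$-algebra $\Bbbk$, there is an isomorphism of graded monoidal categories
\[\mathcal F\colon\HC_\Bbbk\longrightarrow\BS_\Bbbk\]
which is the identity on words and matches merges, splits, tags and dots. These morphisms generate both categories.
\end{thm}

\subsection{Matrices indexed by paths}

A partition is \emph{deep} if $\la_n$ and all $\la_i-\la_{i+1}$ are large. Let $\mathfrak F$ be the ring of $\K[\hbar^{\pm1}]$-valued functions on sufficiently deep partitions, two functions being identified if they agree on sufficiently deep ones. Put $(\tau_\mu f)(\la)=f(\la+\mu)$. Let $\PC$ be the monoidal category whose objects are words and whose morphisms are weight-preserving matrices over $\mathfrak F$ indexed by paths, with tensor product \eqref{eq:tensor}.

By \eqref{eq:content}, the substitution $x_i\mapsto x_i(\la)$ embeds $R^\circ$ in $\mathfrak F$ compatibly with the $\tau_\mu$. This gives a faithful monoidal functor $\BS\to\PC$.

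For deep $\la$ one has $L(\la)\ot\Lambda^k=\bigoplus_IL(\la+I)$. Choose inclusions $\phi_{\la,I}$ of these summands, over $\K[\hbar^{\pm1}]$. Composing them gives a basis $\phi_{\la,\bI}$ of $\bigoplus_\nu\Hom_U(L(\nu),L(\la)\ot X)$. The matrices of the maps $f_{L(\la)}$ in these bases define a functor $\HC\to\PC$, which is monoidal because $f_M$ is natural in $M$.

This functor is also faithful. Suppose $u\in U_\K$ kills all deep $L(\la)$. Its matrix entries on the Verma module of highest weight $\la$ are Laurent polynomials in the $q^{\la_i}$, each vanishing for deep $\la$. So $u$ kills all Verma modules, and $u=0$.

\begin{prop}\label{prop:match}
The $\phi_{\la,I}$ can be chosen so that the merges, splits, tags and dots of $\HC$ and of $\BS$ have the same images in $\PC$.
\end{prop}

\begin{proof}
This is a form of Young's seminormal construction. We first choose inclusions $\phi_{\la,i}\colon L(\la+\ep_i)\to L(\la)\ot V$, for all partitions $\la$ and all rows $i$ to which a box can be added.

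Suppose $i\ne j$ are two such rows. By the Pieri rules, the kernel of $E$ on the span of $\phi_{\la,(i,j)}$ and $\phi_{\la,(j,i)}$ is a line. It is not a coordinate axis. For if $E\phi_{\la,(i,j)}=0$, then \eqref{eq:bern} with $f=y_1$ gives $\sigma(x_i(\la))=x_j(\la)$. This forces $j=i-1$ and $\la_j=\la_i$, so no box can be added to row $i$. We claim that one can arrange
\begin{equation}\label{eq:gauge}
E(\phi_{\la,(i,j)}+\phi_{\la,(j,i)})=0
\end{equation}
in all cases.

Induct on the size of $\nu=\la+\ep_i+\ep_j$. Remove all $r$ corner boxes of $\nu$ to obtain $\nu^-$. By the Pieri rule there is a nonzero map $L(\nu)\to L(\nu^-)\ot V^{\ot r}$ killed by every $E_a$. Write it as $\sum_wa_w\phi_{\nu^-,w}$, where $w$ runs over the orderings of the $r$ rows. Every $a_w$ is nonzero, since the lines above are not axes. By induction $a_w$ depends only on the last entry of $w$. We can therefore rescale the maps $\phi_{\nu-\ep_i,i}$ to make every $a_w$ equal to $1$. Applying $E_{r-1}$ gives \eqref{eq:gauge} for this $\nu$.

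Also $E\phi_{\la,(i,i)}=0$ by the Pieri rule. So for deep $\la$ the vector $\phi=\sum_{i,j}\phi_{\la,(i,j)}$ is killed by $E$, and \eqref{eq:bern} gives
\[E(f\phi)=q^{-1}(\sigma(y_1)-y_2)\,\partial_1(f)\,\phi .\]
The coordinates of $f\phi$ are the values of $f$ at the paths, and these vectors span. Hence $E$ has the same matrix on both sides. So does $y$, by \eqref{eq:content}, and therefore so do $\Alt_k$ and $y_1\cdots y_k$.

On both sides, $\sP_k$ identifies the line indexed by $I$ with the image of $\Alt_k$ in weight $I$. Choose $\phi_{\la,I}$ so that the two matrices of $\sP_k$ agree. In $\PC$ the map $\sP_k$ is split injective and $\mm_k$ is split surjective. The identities
\[\sP_k\mm_k=\Alt_k,\quad(\sP_k\ot\sP_l)\sP_{k,l}=\sP_{k+l},\quad\mm_{k,l}(\mm_k\ot\mm_l)=\mm_{k+l},\quad\sP_k\xi_{\Lambda^k}=y_1\cdots y_k\,\sP_k\]
hold on both sides, so merges, splits and dots agree. Finally choose the inclusions for the letter $\bar n$ so that $\tg$ has matrix $1$. Then $\tg'$ agrees too, since $\tg\ot1=1\ot\tg'$ on $n\bar nn$.
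\end{proof}

Thus $\HC$ and $\BS$ share a graded monoidal subcategory $\WC$, generated by webs and dots. We must show that it is all of each.

\subsection{Leading terms}

Fix a field $\Bbbk$ and put $\hbar=0$, so that the matrices of $\BS$ specialize to matrices over $\Bbbk(x_1,\dots,x_n)$. Order monomials lexicographically. Let $\OC$ be the valuation ring of fractions whose numerator has leading monomial at most that of the denominator. Its residue field is $\Bbbk$, and taking residues amounts to the limit $x_1\gg\dots\gg x_n$. Each $\tau_\mu$ now just rescales the variables, so it preserves $\OC$ and does not change residues. Limits of this kind are familiar from dynamical $R$-matrices \cite{EV}.

For a subset $I$ put $N_I=\prod_{i<j\text{ in }I}x_i^{-1}$. For the step of $\bar n$ put $N_I=q^{-3\binom n2}N_{\{1,\dots,n\}}^{-1}$. Define
\[b_\bI=q^{-\sum_{a<a'}\langle I_a,I_{a'}\rangle}\prod_a\tau_{I_1+\dots+I_{a-1}}(N_{I_a})\cdot e_\bI .\]

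\begin{lemma}\label{lem:limit}
The matrix of a web in the bases $b_\bI$ has entries in $\OC$. Its residue is the matrix of the same web in the bases $v_\bI$.
\end{lemma}

\begin{proof}
The form $\langle\,,\rangle$ is bilinear and morphisms preserve weights. So tensoring with identity maps only applies some $\tau_\mu$ to the matrix entries, and it suffices to check the generators. By \eqref{eq:bimwebs}, the entries of the merge and split for disjoint $I,J$ are
\[q^{-\langle I,J\rangle}\prod_{i\in I,j\in J}\frac{x_{\min(i,j)}}{x_i-x_j}\qquad\text{and}\qquad q^{\langle I,J\rangle}\prod_{i\in I,j\in J}\frac{qx_i-q^{-1}x_j}{x_{\min(i,j)}}.\]
Their residues are $(-q)^{-\langle I,J\rangle}$ and $q^{kl}(-q)^{-\langle I,J\rangle}$, as in \eqref{eq:webs}. Each tag has the single entry $q^{\binom n2}q^{2\binom n2}q^{-3\binom n2}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

First work over $\Zq$. By (W1), evaluation and coevaluation maps are webs. So in each of $\WC$, $\HC$ and $\BS$, morphisms $X\to Y$ correspond to morphisms $\mt\to YX^\vee$. It is enough to compare morphisms $\mt\to Y$ of degree $2d$, for $d\geq0$. In both $\HC$ and $\BS$ these have rank at most $r_{\le d}(Y)$, by \eqref{eq:hchom} and Lemma \ref{lem:bound}.

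Let $\eta_\la\colon\mt\to X_\la X_\la^\vee$ be the coevaluation. Its coefficient of $w_\la$ is a unit. For a web $g\colon X_\la X_\la^\vee\to Y$ put
\[\theta_\la(g)=g\circ(\xi_{X_\la}\ot1)\circ\eta_\la\ \in\ \WC^{2|\la|}(\mt,Y).\]
Fix a field $\Bbbk$, and let $g$ run over the webs given by Claim \ref{claim:values}. We obtain $r_{\le d}(Y)$ morphisms
\begin{equation}\label{eq:family}
\hbar^{d-|\la|}\theta_\la(g),\qquad|\la|\le d.
\end{equation}
Here and in the theorem, $\hbar$ is treated as a scalar. By Lemma \ref{lem:lattice}(a), it suffices to show that these morphisms are linearly independent over $\Bbbk$ on each side.

\emph{In $\HC$.} We test independence in $\Bbbk\ot\bigoplus_{e\le d}\Hom_{\Zq}(\Sch_e,Y)$. Under \eqref{eq:hchom}, $\theta_\la(g)$ is the composite of $g$ with the restriction map $\Sch_{|\la|}\to\End(X_\la)=X_\la X_\la^\vee$. Evaluate it on the idempotent of $\Sch_{|\la|}$ which projects to weight $\mu$. The result is zero if $\mu>\la$, and is a unit times $g(w_\la)$ if $\mu=\la$. In a linear relation, the largest $\la$ of a given size which occurs would thus give a relation among the $g(w_\la)$. There is none.

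\emph{In $\BS$.} We test independence in $\Bbbk\ot B_Y$, which has no $\hbar$-torsion. Given a relation among the morphisms \eqref{eq:family}, divide by the lowest power of $\hbar$ which occurs and put $\hbar=0$. This leaves a nontrivial relation among the $\theta_\la(g)$.

At $\hbar=0$, the map $\xi_{X_\la}$ multiplies $b_\bI$ by $x^{\wt\bI}$ times a power of $q$. By Lemma \ref{lem:limit}, $x^{-\la}\theta_\la(g)$ has entries in $\OC$, and its residue is a unit times $g(w_\la)$. Take the largest $\la$ in the relation, multiply by $x^{-\la}$, and take residues. The smaller partitions disappear, and we again obtain a relation among the $g(w_\la)$.

Hence $\HC=\WC=\BS$. For a general ring $\Bbbk$, Proposition \ref{prop:base} gives $\BS_\Bbbk=\Bbbk\ot\BS$, and the theorem follows by base change. \qed

\subsection{Degree zero}\label{subsec:zero}

Recall the $2$-categories of \cite{E}, both with objects $a\in\Z/n\Z$. In $\mathrm{Fund}^\Omega_q$, the $1$-morphisms are generated by $\Lambda^k$ between $a$ and $a+k$, for $0<k<n$, and the $2$-morphisms are maps of $U_q(\fsl_n)$-modules. Write $R^{(a)}$ and $R^{(a,b)}$ for the invariants under all simple reflections except $s_a$, respectively except $s_a$ and $s_b$. In $\mSBS_q$, the $1$-morphisms are generated by the $(R^{(a)},R^{(b)})$-bimodules $R^{(a,b)}$, shifted by $k(n-k)$ when $b\equiv a+k$. Its $2$-morphisms are taken to be the weight-preserving maps.

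\begin{cor}\label{cor:zero}
For the $\gl_n$ realization over any commutative $\Zq$-algebra $\Bbbk$, there is a degree zero equivalence $\mathrm{Fund}^\Omega_q\to\mSBS_q$. The same holds for the root realization whenever $n$ and $q^2-1$ generate the unit ideal of $\Bbbk$.
\end{cor}

For $n=2$ the last hypothesis is the one in \cite{E}. For $n=3$ it is weaker than the invertibility of $3$ assumed there.

\begin{proof}
Represent the objects by $0\le a<n$, and identify $Z$ with $R^{(a)}$ by $x_i\mapsto x_{i+a}$. Then $R^{(a,b)}$ becomes $B_{b-a}$ if $a<b$, and $B_{n+b-a}\ot_ZB_{\bar n}$ if $a>b$. So each $1$-morphism between $a$ and $b$ corresponds to a word whose weights have sum $b-a$, and composition corresponds to concatenation. Between two such words, maps of $U_q(\fsl_n)$-modules and of $U$-modules are the same. The algebra $A$ is nonnegatively graded with $A_0=\Zq$, so Theorem \ref{thm:main} gives the first statement.

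Now work over $\Bbbk$, and let $R'\subset R$ be generated by the simple roots. Choose $u,v$ with $un+v(1-q^2)=1$, and put $z_a=u(x_{a+1}+\dots+x_{a+n})+v\hbar\in R^{(a)}$. Modulo the roots, all the $x_i$ are equal and $\hbar=(1-q^2)x_1$, so $z_a\equiv x_1$. Hence $R=R'[z_a]$, and likewise for the invariant rings $R^{(a)}$ and $R^{(a,b)}$.

It follows by induction that a Bott-Samelson bimodule with left object $a$ has the form $B'[z_a]$ as a left module, where $B'$ is its counterpart for $R'$. A left linear map $\sum z_a^jf_j$ preserves weights if and only if each $f_j$ does. So the graded morphism spaces for $R$ are obtained from those for $R'$ by adjoining $z_a$, and the two agree in degrees $\le0$.
\end{proof}

\section{Deformations}\label{sec:def}

\subsection{The spherical category}

Let $\g$ be any complex simple Lie algebra, now on the representation side of the Satake equivalence, and let $G$ be its adjoint group. Let $U_\hbar$ be generated by $\g$ and a central $\hbar$, all in degree $2$, with $xy-yx=\hbar[x,y]$. Let $\MC$ be the graded monoidal category whose objects are the finite dimensional $G$-modules, with
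\[\MC(X,Y)=\Hom_G(X,U_\hbar\ot Y).\]
Composition and $f\mapsto f\ot1$ use only the product of $U_\hbar$. The operation $f\mapsto1_X\ot f$ uses the $\C[\hbar]$-algebra map $\Delta_X\colon U_\hbar\to U_\hbar\ot\End X$ with $\Delta_X(x)=x\ot1+\hbar\ot x$ for $x\in\g$.

By \cite[Theorem 2, Corollary 1]{BF}, $\MC$ is the category of loop-equivariant spherical perverse sheaves on the affine Grassmannian of the Langlands dual group, with morphisms of all degrees. Equivariant hypercohomology is monoidal and fully faithful on these sheaves \cite{BF}. Up to sums of grading shifts, its image consists of the \emph{spherical Soergel bimodules} (cf.\ \cite[\S6.4]{E}). These are the singular Soergel bimodules over the invariants of the finite Weyl group, in the polynomial ring on the affine simple roots. They form the endomorphism category of one object of the $2$-category $\mSS$ of \cite{E}, so any deformation of that $2$-category restricts to one of $\MC$.

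\begin{defn}
A \emph{deformation} of $\MC$ over $\C[[h]]$ or $\C[h]/h^j$ is a graded monoidal category over that ring, whose morphism spaces are free of finite rank in each degree, together with an identification of its reduction modulo $h$ with $\MC$. An \emph{equivalence} of deformations is a graded monoidal equivalence reducing to the identity. A deformation is \emph{trivial} if it is equivalent to the extension of scalars of $\MC$.
\end{defn}

For $\g=\fsl_n$, take the exotic root realization over $\C[[s]]$, with $q^2=1+s$ if $n\ge3$ and with $[2]=2+s$ if $n=2$. Let $\MC_s$ be its category of spherical Soergel bimodules. By \S\ref{sec:equiv}, the morphism spaces between Bott-Samelson bimodules are free and specialize correctly at $s=0$. For $n=2$, check this after the finite flat extension $\C[[s]]\subset\C[[q-1]]$. Idempotents lift, so $\MC_s$ is a deformation of $\MC$.

\begin{thm}\label{thm:def}
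If $\g$ is not of type $A$, every deformation of $\MC$ over $\C[[h]]$ is trivial. If $\g=\fsl_n$, every deformation over $\C[[h]]$ is equivalent to the pullback of $\MC_s$ along some substitution $s=s(h)\in h\C[[h]]$, and $\MC_s$ is nontrivial modulo $s^2$.
\end{thm}

\begin{cor}
Suppose $\g$ is not of type $A$, and let $q\in1+h\C[[h]]$ with $q\ne1$. No graded deformation of $\mSS$ over $\C[[h]]$ has degree zero part equivalent to $\Rep^\Omega U_q(\g)$.
\end{cor}

\begin{proof}
Restrict to the endomorphisms of one object. The product of the left and right dimensions of a simple object is a monoidal invariant. In the trivial deformation it is always an integer. For the adjoint representation of $U_q(\g)$ it is $(\dim_q\g)^2$, which depends on $h$.
\end{proof}

\subsection{First order deformations}

In this section $h^2=0$. A deformation is given by the coefficients of $h$ in its structure maps. These satisfy linear equations, so the equivalence classes form a vector space. We need two standard facts.

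\begin{enumerate}
\item[(D1)] First order deformations of the monoidal category $\Rep G$ are classified by $(\Lambda^3\g)^G=\C\varphi$, where $\varphi$ is the Cartan $3$-tensor. The class $a\varphi$ corresponds to the associator $1+ha\varphi$ \cite[\S7.22]{EGNO}.
\item[(D2)] The space $\Hom_G(\Lambda^2\g,\Sym^2\g)$ has dimension $1$ for $\fsl_n$ with $n\ge3$, and is zero otherwise. The bracket spans $\Hom_G(\Lambda^2\g,\g\oplus\C)$.
\end{enumerate}

Fact (D2) follows from the tensor product formula of \cite{PRV}. Every constituent of $\g\ot\g$ other than $\g$ has multiplicity one. The multiplicity of $\g$ is the number of simple roots not orthogonal to the highest root $\theta$. This is $1$ except for $\fsl_n$ with $n\ge3$, where a second copy lies in $\Sym^2\g$.

\begin{prop}\label{prop:first}
The space of first order deformations of $\MC$ is zero outside type $A$, and has dimension at most $1$ in type $A$.
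\end{prop}

\begin{proof}
Let $\DC$ be such a deformation. Its degree zero part deforms $\Rep G$, so by (D1) we may take it to have associator $1+ha\varphi$ and no other change.

\emph{The algebra.} The functor $X\mapsto\DC^d(X,\mathbf1)$ on the degree zero part is represented by a $G$-module $A'_d$, free over $\C[h]/h^2$. Let $\pi\colon A'_d\to\mathbf1$ be the universal morphism. The tensor product of morphisms makes $A'=\bigoplus A'_d$ an algebra, associative up to the associator, with $A'/hA'=U_\hbar$.

Lift $\g$ and $\hbar$ equivariantly to $A'_2$. The lift of $\hbar$ is central, because $z\ot f=z\circ f=f\ot z$ for $z\in\End(\mathbf1)$ and $f\colon X\to\mathbf1$. So $A'/\hbar A'$ is a flat deformation of $\Sym\g$, with product $xy+h\mu(x,y)$ say.

\emph{If $\g\neq\fsl_2$ then $a=0$.} For $x,y,z\in\g$, associativity says that
\[\mu(xy,z)+\mu(x,y)z-\mu(x,yz)-x\mu(y,z)=\pm a\sum[\varphi_1,x][\varphi_2,y][\varphi_3,z]\]
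in $\Sym^3\g$. The left side vanishes when antisymmetrized, while the right side is already alternating. Identify $\g$ with $\g^*$ by the Killing form. The value of the last sum at $w\in\g$ is a fixed nonzero multiple of $([[w,x],[w,y]],[w,z])$. This is nonzero when $w$ is a regular element of a Cartan subalgebra $\mathfrak h$, and $x,y,z$ are root vectors for three roots with sum zero. Such roots exist in rank at least $2$.

\emph{A second invariant.} Suppose $a=0$, so that $A'$ is an ordinary associative algebra. For $x,y\in\g$, the coefficient of $h$ in $xy-yx-\hbar[x,y]$ is an equivariant map from $\Lambda^2\g$ to $\Sym^2\g\oplus\hbar\g\oplus\C\hbar^2$. Let $b$ be its component in $\Sym^2\g$. It depends linearly on the structure maps of $\DC$. In view of (D2) and the previous step, the proposition follows if we show that $a=b=0$ forces $\DC$ to be trivial.

\emph{Triviality.} If $b=0$, then by (D2) we can rescale $\hbar$ so that $xy-yx=\hbar[x,y]$. Hence $A'=U_\hbar[h]/h^2$. By duality, every homogeneous morphism $X\to Y$ is uniquely $(\pi\ot1_Y)\circ f$ for a degree zero map $f\colon X\to A'_d\ot Y$. So composition and $f\mapsto f\ot1$ are determined by $A'$, and they are undeformed.

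What remains is $1_X\ot\pi$. It is given by an equivariant graded algebra map $\Delta'_X=\Delta_X+h\delta_X$ from $A'$ to $A'\ot\End X$, natural in $X$. The monoidal axioms give
\begin{equation}\label{eq:coass}
\Delta'_{X\ot Y}=(\Delta'_X\ot1)\Delta'_Y .
\end{equation}
The interchange law for $\pi$ and the morphism $\g\to\mathbf1$ says that $uy=\sum u''(y)\,u'$ for $y\in\g$, where $\Delta'_\g(u)=\sum u'\ot u''$. The same identity holds for $\Delta_\g$. Subtracting, we find
\begin{equation}\label{eq:inter}
\sum\delta''(y)\,\delta'=0\quad\text{for all }y\in\g,\qquad\text{where }\delta_\g(u)=\sum\delta'\ot\delta''.
\end{equation}
We show that $\delta$ vanishes on $\hbar$ and on $\g$. Call a natural family $P_X\in\End X$ \emph{primitive} if $P_{X\ot Y}=P_X\ot1+1\ot P_Y$. By Tannaka duality, primitive families come from elements of $\g$.

Apply $\Delta'_X$ to $xy-yx=\hbar[x,y]$, take the coefficient of $h$, and reduce modulo $\hbar$. The left side vanishes, because $\Sym\g$ is central in $\Sym\g\ot\End X$. So $\delta_X(\hbar)\,[x,y]\equiv0$, and hence $\delta_X(\hbar)=\hbar\ot P_X$. By \eqref{eq:coass}, $P$ is primitive. It is also $G$-invariant, so $\delta(\hbar)=0$.

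For $x\in\g$, equation \eqref{eq:coass} now shows that $\delta(x)$ is primitive modulo $\hbar$. So it reduces to an element $\beta_x\in\g\ot\g$, depending equivariantly on $x$. Regard $\beta_x$ as an endomorphism of $\g$ by contracting its first factor with the Killing form. Reducing \eqref{eq:inter} modulo $\hbar$ and evaluating at $w\in\g$ gives $[w,\beta_xw]=0$. Hence also
\[[w,\beta_xv]+[v,\beta_xw]=0\qquad(v,w\in\g).\]
Let $x=e_\theta$, so that $\beta_x$ raises weights by $\theta$. The first identity gives $\beta_x\mathfrak h=0$. The second, with $w\in\mathfrak h$, gives $\beta_x\g\subset\mathfrak h$. So $\beta_x$ kills every root vector except possibly $e_{-\theta}$. Taking $v=e_{-\theta}$ and $w$ a simple root vector shows that every simple root vanishes on $\beta_xe_{-\theta}$. Therefore $\beta_{e_\theta}=0$, and $\beta=0$ by equivariance.

Thus $\delta_X(x)=\hbar\ot P_X(x)$, with $P(x)$ primitive by \eqref{eq:coass}. By equivariance $P(x)=\gamma x$ for a scalar $\gamma$. Equation \eqref{eq:inter} becomes $\gamma\hbar[x,y]=0$, so $\gamma=0$. Hence $\delta=0$ and $\DC$ is trivial.
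\end{proof}

\subsection{Proof of Theorem \ref{thm:def}}

We first show that $\MC_s$ is nontrivial modulo $s^2$. The degree $2$ part of $\End(\mathbf1)$ has rank one; let $\tilde\hbar$ generate it. In the trivial deformation, the left and right actions of any $z\in\End(\mathbf1)$ on any object differ by a multiple of $\tilde\hbar$, because $\Delta_X(z)\equiv z\ot1$ modulo $\hbar$. If this held in $\MC_s/s^2$, then taking values at paths would give
\[\tau_\mu(z)-z\in(\tilde\hbar,s^2)\qquad\text{for }\mu=\pm(\ep_1-\ep_2).\]

For $n\ge3$, let $\bar x$ be the mean of $x_1,\dots,x_n$. Then $\tilde\hbar=\hbar+s\bar x$, and $\sigma^{\pm1}(x_i)\equiv x_i\pm s(x_i-\bar x)$ modulo $(\tilde\hbar,s^2)$. For $z=\sum(x_i-\bar x)^2$ we get
\[\tau_{\ep_1-\ep_2}(z)-z\equiv2s\big((x_1-\bar x)^2-(x_2-\bar x)^2\big)\not\equiv0.\]
For $n=2$, take $z=\tilde\hbar=2\alpha_0+[2]\alpha_1$. One of the two translations sends $z$ to $s_0z$, and $s_0z-z=([2]^2-4)\alpha_0\equiv4s\alpha_0\not\equiv0$. By Proposition \ref{prop:first}, the class of $\MC_s$ therefore spans the first order deformations in type $A$.

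Now let $\DC$ be a deformation over $\C[[h]]$. Outside type $A$, let $\MC_s$ denote the trivial deformation. Suppose that $\DC$ is equivalent to $\MC_{s(h)}$ modulo $h^j$, as it is for $j=1$. After transport of structure, the two have the same morphism spaces, and their structure maps agree modulo $h^j$.

The coefficient of $h^j$ in the difference satisfies the linearized axioms, so it is a first order deformation. Adding $\gamma h^j$ to $s(h)$ changes its class by $\gamma$ times the class of $\MC_s$, so we can make the class zero. An equivalence congruent to the identity modulo $h^j$ then makes the structure maps agree modulo $h^{j+1}$. These corrections converge, since each graded piece of a morphism space is $h$-adically complete. \qed

\appendix
\section{Changing the base ring}

For a word $X$ put $M=R\ot_ZB_X$, a ring of $R$-valued functions on paths. For $m\in M$ let $m^\nu$ be its restriction to the paths of weight $\nu$, and let $M^\nu$ be the module of such restrictions. We show that $M^\nu$ is free. The method is the reduction to rank one used by Soergel \cite{Soe} and Fiebig \cite{Fie}.

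\begin{claim}\label{claim:wall}
Let $i\ne j$ lie in $\{1,\dots,n\}$, let $c\ge0$, and put $\gamma=x_j-\sigma^c(x_i)$. Suppose $\nu_i-\nu_j>c$, and let $\nu'$ be the mirror image of $\nu$ in the wall $\{\mu:\mu_i-\mu_j=c\}$. If $m^{\nu'}=0$, then $m^\nu$ is divisible by $\gamma$ in the localization $M^\nu_{(\gamma)}$.
\end{claim}

\begin{proof}
View a path as a walk in $\Z^n$ starting at $0$. A step changes $\mu_i-\mu_j$ by at most $1$, so a walk cannot jump over the wall. An \emph{excursion} runs from a departure from the wall to the next return, or to the end of the walk.

Reflecting an excursion does not change the values of $M$ modulo $\gamma$. Conversely, if $\mu$ is the position at a given time, then the coefficients of $\prod_l(u-\sigma^{\mu_l}(x_l))$ are functions in $M$, and modulo $\gamma$ they determine $\mu$ up to reflection. So the maximal ideals of $M_{(\gamma)}$ correspond to the classes of paths under reflection of excursions, and $M_{(\gamma)}$ is the product of its restrictions to these classes.

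A class with $r$ excursions is indexed by $r$ choices of side. Within it, the functions coming from one letter depend only on the side of the excursion containing that step, and are constant if there is none. For the first step of an excursion, the sum of the $y$ variables takes two values which differ by a unit times $\gamma$. So the restriction of $M_{(\gamma)}$ to the class is $D^{\ot r}$, where
\[D=\{(f,g)\in R_{(\gamma)}^2: f\equiv g\bmod\gamma\}.\]
A path of weight $\nu$ meets the wall, since $0\le c<\nu_i-\nu_j$. In its class, the side of the last excursion decides between the endpoints $\nu$ and $\nu'$. Both restrictions of $m$ then lie in $D^{\ot(r-1)}$, and they are congruent modulo $\gamma D^{\ot(r-1)}$.
\end{proof}

\begin{lemma}\label{lem:free}
Each $M^\mu$ is a free $R$-module.
\end{lemma}

\begin{proof}
Induct on the length of the word. Appending $\bar n$ only shifts weights, so consider $M'=M\ot_ZB_k$. By symmetry assume $\mu$ is dominant, and put $z_l=\sigma^{\mu_l-1}(x_l)$. Then $M'^\mu\subset\bigoplus_{|J|=k}M^{\mu-J}$ is spanned by the elements $(g(z_J)\,m^{\mu-J})_J$, where $m\in M$ and $g$ is a symmetric polynomial in $k$ variables over $R$.

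Order the subsets $J$ totally, refining the componentwise order. We claim that the elements of $M'^\mu$ which vanish at all $J'<J$ have as their $J$-components exactly
\[d_JM^{\mu-J},\qquad\text{where }d_J=\prod_{i<j,\ i\notin J,\ j\in J}(z_j-z_i).\]
This gives a filtration of $M'^\mu$ with free quotients.

For one inclusion, use the factorial Schur polynomial
\[g_J=\det\Big(\prod_{i<j}(y_a-z_i)\Big)_{a\le k,\ j\in J}\Big/\prod_{a<b}(y_b-y_a).\]
It vanishes at $z_{J'}$ unless $J'\ge J$ componentwise, and $g_J(z_J)=d_J$.

For the other, suppose $\sum m_a\ot g_a$ vanishes at all $J'<J$. Take a factor $z_j-z_i$ of $d_J$. Put $J'=J\cup\{i\}\setminus\{j\}$ and $c=\mu_i-\mu_j\ge0$. Then $z_j-z_i$ is a unit times $\gamma$, and Claim \ref{claim:wall} applies to $\nu=\mu-J$, $\nu'=\mu-J'$ and $m=\sum g_a(z_{J'})m_a$. The $J$-component of our element is congruent to $m^\nu$ modulo $\gamma M^\nu$, so it is divisible by $\gamma$ after localization. Since $M^\nu$ is free and the factors of $d_J$ are distinct primes, this component lies in $d_JM^\nu$.
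\end{proof}

\begin{prop}\label{prop:base}
For every commutative $\Zq$-algebra $\Bbbk$, one has $\BS_\Bbbk=\Bbbk\ot\BS$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:match}, words have duals in $\BS$, so it suffices to treat morphisms $X\to\mt$. The idempotent $e=\sum_{\wt\bI=0}e_\bI$ is $\Sg_n$-invariant, so it lies in a localization of $B_X$ over $Z$. Since $R$ is free over $Z$, we have $R\ot_ZeB_X=M^0$. By Lemma \ref{lem:free}, $eB_X$ is a projective $Z$-module.

Hence $\Bbbk\ot eB_X$ embeds in its localization. So a left linear map $\Bbbk\ot B_X\to\Bbbk\ot Z$ preserves weights exactly when it factors through $\Bbbk\ot eB_X$. By projectivity, such maps form $\Bbbk\ot\Hom_Z(eB_X,Z)=\Bbbk\ot\BS(X,\mt)$.
\end{proof}

\end{document}
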